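\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\HH}{\mathrm{H}^0}
\newcommand{\Kb}{\overline{K}}

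\title[Global decomposition via the resolvent]{The global decomposition of a
$p$-adic differential equation: a proof via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poineau and Pulita proved that a differential equation on a Berkovich curve has
a sub-equation at every gap of its radii of convergence that persists over the
whole curve. We give a short proof of this theorem in full generality. The local
decomposition is obtained as the residue of the resolvent of the connection. We
use neither the decomposition theorems of Robba and Dwork--Robba nor the
continuity of the radii.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of Dwork, one expects a gap between the radii of convergence of
the solutions of a $p$-adic differential equation to be explained by a
sub-equation. Robba \cite{Rob75} proved this over the complete residue field
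$\Hs(x)$ of a point of type $2$ of the affine line. Dwork and Robba \cite{DR77}
showed that the sub-equation extends to a neighborhood of $x$. A second route to
such local results goes through cyclic vectors, Newton polygons and the Frobenius
map (cf.\ \cite{CD94,Ked15,Ked22}). More recently, Azzouz \cite{Azz21,Azz23}
refined both theorems by computing the Berkovich spectrum of the connection.

These results only see the \emph{spectral} radii, those which do not exceed the
radius of the generic disk. Working with Baldassarri's definition \cite{Bal10},
which also allows larger, \emph{over-solvable} radii, Poineau and Pulita
\cite{PP13} obtained a decomposition over an entire curve. The purpose of this
paper is to prove their theorem more simply.

Let us state it. Let $K$ be a complete ultrametric field of characteristic $0$,
and $X$ a connected quasi-smooth $K$-analytic curve with a weak triangulation
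$S$. Let $\Fs$ be a vector bundle of rank $r$ on $X$ with a connection. At each
$x\in X$ it has radii $\Rc_{S,1}(x,\Fs)\leq\dots\leq\Rc_{S,r}(x,\Fs)$, and
$\omega_{S,j}(x,\Fs)$ denotes the space of solutions of radius at least
$\Rc_{S,j}(x,\Fs)$ (cf.\ Section \ref{sec:radii}).

\begin{thmintro}[Poineau--Pulita; cf.\ Theorem \ref{thm:main} and Proposition
\ref{prop:indep}]\label{thm:intro}
Suppose that $\Rc_{S,i-1}(x,\Fs)<\Rc_{S,i}(x,\Fs)$ for every $x\in X$. There is
a unique sub-object $\Fs_{\geq i}\subseteq\Fs$ whose space of solutions at each
$x$ is $\omega_{S,i}(x,\Fs)$. Its rank is $r-i+1$. At every point, its radii are
the last $r-i+1$ radii of $\Fs$, and those of $\Fs/\Fs_{\geq i}$ are the first
$i-1$. Any other weak triangulation satisfying the hypothesis gives the same
sub-object.
\end{thmintro}

The proof in \cite{PP13} first extends Robba's theorem to curves. It then lifts a
factorization of differential operators from $\Hs(x)$ to $\Os_{X,x}$ by solving a
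non-linear differential equation, and descends the result to $K$ by means of
semi-linear Galois representations. Finally it glues, using the continuity of all
the radii. That continuity is the outcome of \cite{Pul15,PP15}, and rests in turn
on earlier decomposition theorems.

We replace Robba's theorem, the lifting and the continuity by one linear
construction. Let $\rho$ lie in a gap of the spectral radii at $x$, and let
$\lambda$ be a generic constant such that $\exp(\lambda h)$ has radius of
convergence $\rho$. Multiplying by this exponential leaves no solution of radius
larger than $\rho$. By finite-dimensional duality, $\lambda-\nabla$ then has
approximate inverses of finite order. They involve finitely many functions, so
$\lambda-\nabla$ is invertible on a neighborhood $U$ of $x$, and we may form the
Riesz projector
\[
e=\operatorname{Res}_\lambda\,(\lambda-\nabla)^{-1}.
\]
The Leibniz rule shows that $e$ is linear over the functions. The decay of the
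Laurent coefficients of $(\lambda-\nabla)^{-1}$ shows that $e$ separates the
solutions by their radii \emph{at all points of $U$ at once}. This is why no
continuity theorem is needed.

The only theorem on differential equations that we import is Cauchy's local
existence theorem. Beyond the definition of the radii, the other prerequisites are
basic analytic geometry, the local structure of curves (cf.\ Section
\ref{sec:curves}) and the Ax--Sen--Tate theorem. The duality argument is
Robba's. The treatment of over-solvable radii and the gluing by uniqueness follow
\cite{PP13}. Section \ref{sec:notes} gives detailed attributions.

\medskip\noindent\textbf{Structure of the paper.}
Section \ref{sec:def} collects the geometric background. Section \ref{sec:filt}
defines the radii and proves the duality lemma. Section \ref{sec:local}
constructs the projector. Section \ref{sec:global} deduces Theorem
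\ref{thm:intro}.

\section{Definitions and notations}\label{sec:def}

\subsection{Generic and maximal disks}

\begin{setting}
The field $K$ is complete, ultrametric and of characteristic $0$. Its residual
characteristic is arbitrary and its valuation may be trivial. We denote by $\Kb$ a
completed algebraic closure. The curve $X$ is connected and quasi-smooth. We fix a
weak triangulation $S$, that is, a locally finite set of points of type $2$ or $3$
whose complement is a disjoint union of virtual open disks and annuli. Its
skeleton is $\Gamma_S$.
\end{setting}

Put $\varpi:=\lim_n|n!|^{1/n}>0$, so that $\exp(\lambda h)$ has radius of
convergence $\varpi/|\lambda|$. Vectors and matrices carry the maximum norm. Open
and closed disks of the line are written $D^-(c,\rho)$ and $D^+(c,\rho)$.
``Almost all'' means all but finitely many.

A \emph{geometric point} of $X$ is a point $a\in X(\Omega)$, where $\Omega/K$ is
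any algebraically closed, spherically complete extension with
$|\Omega|=\mathbb{R}_{\geq0}$. Every $x\in X$ lies under a geometric point $a$.
The set $S$ lifts canonically to a weak triangulation $S_\Omega$ of $X_\Omega$,
and two disks are attached to $a$ (cf.\ \cite[Sections 2.2 and 2.3]{PP15}).
\begin{itemize}
\item The \emph{maximal disk} $D(a,S)$ is the largest open disk of $X_\Omega$ that
contains $a$ and avoids $S_\Omega$. It is a connected component of
$X_\Omega-\Gamma_{S_\Omega}$.
\item The \emph{generic disk} $D(a)$ is the largest open disk that contains $a$
and lies over $x$. If $x$ has type $1$, we put $D(a)=\{a\}$.
\end{itemize}
One has $D(a)\subseteq D(a,S)$, with equality if $x\in\Gamma_S$.

\subsection{Local structure of curves}\label{sec:curves}

Since $X$ is reduced, the bounded analytic functions on an analytic domain form a
Banach algebra for the sup-norm (cf.\ \cite[Proposition 2.1.4]{Ber90}). If $x$ has
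type $2$, $3$ or $4$, then $\Os_{X,x}$ is a field.

When $K$ is algebraically closed, we use the following standard facts. For (C1)
and (C2), see \cite[Chapter 4]{Duc}, in particular Th\'eor\`emes 4.3.5 and 4.5.4.
The assertion on $z$ is the slope formula (cf.\ also
\cite[Theorem 5.15]{BPR13}). For (C3), see \cite[Section 2.2]{PP15}.

\begin{itemize}
\item[(C1)] A point of type $4$ has a neighborhood isomorphic to a disk. A point
of type $3$ has a neighborhood isomorphic to a closed annulus, on whose skeleton
it lies.

\item[(C2)] Let $x$ be of type $2$, and let $\Cc$ be the smooth projective
$\widetilde K$-curve with function field $\widetilde{\Hs(x)}$. Then $x$ has a
basis of open neighborhoods $U$, called \emph{star-shaped}, of the following form.
The components $U_b$ of $U-\{x\}$ are indexed by almost all
$b\in\Cc(\widetilde K)$. Almost all of them are open disks, the others are open
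annuli, and each has one end at $x$. Replacing finitely many $U_b$ by thin annuli
ending at $x$ produces a basis of star-shaped neighborhoods.

If $z\in\Os(U)$ lifts a uniformizer of $\Cc$ at $b$, then $z$ identifies every
thin enough such annulus in $U_b$ with some $\{\alpha<|z|<1\}$. If $U_b$ is a
disk, then $z$ identifies it with $D^-(0,1)$.

\item[(C3)] In the situation of (C2), $U_\Omega$ is a star-shaped neighborhood of
the canonical lift $x_\Omega$ of $x$, with residual curve
$\Cc_{\widetilde\Omega}$. The generic disks over $x$ are the components indexed by
$\Cc(\widetilde\Omega)-\Cc(\widetilde K)$.
\end{itemize}

\section{Radii and filtration by the radii}\label{sec:filt}

\subsection{The radii}\label{sec:radii}

Let $\Fs$ be a \emph{differential equation} on $X$, that is, a locally free
$\Os_X$-module of finite rank $r$ with a connection. A \emph{sub-object} is a
subbundle stable under the connection, and a \emph{solution} is a horizontal
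section. For a geometric point $a$, let $\HH(a,\Fs)$ be the $\Omega$-vector space
of germs of solutions at $a$. By Cauchy's theorem, evaluation at $a$ identifies it
with the fiber of $\Fs$ at $a$.

The open disks $D$ with $a\in D\subseteq D(a,S)$ are totally ordered by inclusion.
For such a disk, let $\HH(D,\Fs)\subseteq\HH(a,\Fs)$ be the space of solutions on
$D$, and $n(D,\Fs)$ its dimension. For $1\leq j\leq r$, the disk $D_{S,j}(a,\Fs)$
is defined by
\begin{equation}\label{eq:Dj}
D\subseteq D_{S,j}(a,\Fs)\iff n(D,\Fs)\geq r-j+1 .
\end{equation}

\begin{definition}
The \emph{$j$-th radius} $\Rc_{S,j}(x,\Fs)$ is the ratio of the radii of
$D_{S,j}(a,\Fs)$ and $D(a,S)$. It depends only on the point $x$ under $a$ (cf.\
\cite[Section 2.3]{PP15}). We put
\[
\omega_{S,j}(a,\Fs):=\HH(D_{S,j}(a,\Fs),\Fs),
\]
also written $\omega_{S,j}(x,\Fs)$ once $a$ is chosen. An index $i$
\emph{separates the radii} if $i=1$, or if
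$\Rc_{S,i-1}(x,\Fs)<\Rc_{S,i}(x,\Fs)$ for all $x\in X$.
\end{definition}

\begin{lemma}\label{lem:gap}
Let $i\geq2$. One has $n(D,\Fs)=r-i+1$ if and only if
$D_{S,i-1}(a,\Fs)\subsetneq D\subseteq D_{S,i}(a,\Fs)$. In this case
$\HH(D,\Fs)=\omega_{S,i}(a,\Fs)$.
\end{lemma}

\begin{proof}
The equivalence is \eqref{eq:Dj} for $j=i-1$ and $j=i$. When it applies,
$\omega_{S,i}(a,\Fs)$ is a subspace of $\HH(D,\Fs)$ of dimension at least $r-i+1$.
\end{proof}

\subsection{Bounded solutions}

Let $F$ be a complete ultrametric field, and $Y=\sum_{n\geq0}B_nh^n$ a series of
$r\times r$ matrices over $F$ with $B_0=1$. For a complete extension $L/F$ and
$\rho>0$, put
\[
E_L(Y,\rho):=\{v\in L^r:\ \sup\nolimits_n|B_nv|\rho^n<\infty\}.
\]

\begin{lemma}\label{lem:duality}
The following hold.
\begin{enumerate}
\item One has $E_L(Y,\rho)=E_F(Y,\rho)\otimes_FL$.
\item If $E_F(Y,\rho)=0$, then $1=\sum_{n=0}^NC_nB_n$ for some matrices $C_n$ over
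$F$ with $|C_n|<\rho^n$.
\item There is a finite set $J(Y)$ such that, if $\rho\notin J(Y)$, no series $Yv$
has radius of convergence exactly $\rho$, whatever $L$ and $v\in L^r$ may be.
\end{enumerate}
\end{lemma}

\begin{proof}
For a row vector $\ell$ over $F$, let $q(\ell)$ be the infimum of
$\max_n|c_n|\rho^{-n}$ over all finite expressions $\ell=\sum c_nB_n$, where the
$c_n$ are row vectors over $F$. This is a seminorm. Let $Z$ be its kernel.

If $v\in E_L(Y,\rho)$, then $|\ell v|\leq q(\ell)\sup_n|B_nv|\rho^n$, so $Zv=0$.
Conversely, let $v\in F^r$ satisfy $Zv=0$. Then $\ell\mapsto\ell v$ is $q$-bounded,
because every linear form on a finite-dimensional normed space over a complete
field is bounded. The rows of $B_n$ have seminorm at most $\rho^{-n}$, hence
$v\in E_F(Y,\rho)$. Thus $E_F(Y,\rho)=Z^\perp$ and
$E_L(Y,\rho)\subseteq Z^\perp\otimes_F L$, which gives (i).

If $E_F(Y,\rho)=0$, then $q=0$. Applying this to the rows of the identity matrix
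gives (ii). For (iii), let $J(Y)$ be the set of discontinuities of the monotone
function $\rho\mapsto\dim E_F(Y,\rho)$. By (i), the space $E_L(Y,\rho)$ is locally
constant in $\rho$ outside $J(Y)$.
\end{proof}

\begin{notation}\label{not:Taylor}
Let $G$ be a square matrix over a $\mathbb{Q}$-algebra with a derivation
$\partial$. Define $G_0=1$ and $G_{n+1}=\partial(G_n)+G_nG$, and put
$Y_G:=\sum_nG_nh^n/n!$. This is the Taylor solution of $\partial y=Gy$. By
induction on $n$, the differential operator $\partial^n-G_n$ is a left multiple of
$\partial-G$. If $\lambda$ is a scalar with $\partial\lambda=0$, another induction
gives $(G+\lambda)_n=\sum_j\binom nj\lambda^{n-j}G_j$, that is,
\begin{equation}\label{eq:twist}
Y_{G+\lambda}=\exp(\lambda h)\,Y_G .
\end{equation}
\end{notation}

\section{Local decomposition by the spectral radii}\label{sec:local}

\subsection{Choice of a coordinate}

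\begin{hypothesis}
Throughout Section \ref{sec:local}, $K$ is algebraically closed and $x$ is a point
of type $2$, $3$ or $4$.
\end{hypothesis}

\begin{lemma}\label{lem:coord}
There are $t\in\Os_{X,x}$ and $R>0$ with the following properties.
\begin{enumerate}
\item For every geometric point $a$ over $x$, the function $t$ identifies $D(a)$
with $D^-(t(a),R)$.
\item For every $\sigma\in\,]0,R[$, the point $x$ has a basis of neighborhoods $U$
such that every geometric point $a$ of $U$ lies in an open disk
$B(a,\sigma)\subseteq U_\Omega\cap D(a,S)$ which $t$ identifies with
$D^-(t(a),\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We only consider neighborhoods with $U\cap S\subseteq\{x\}$, and check the
inclusion in $D(a,S)$ at the end.

If $x$ has type $3$ or $4$, let $t$ be the coordinate given by (C1), and put
$R=\inf_{c\in K}|(t-c)(x)|$. Then (i) holds. For (ii), take the annuli around $x$
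of inner radius at least $\sigma$ in type $3$, and the disks around $x$ in type
$4$.

Let $x$ be of type $2$. Put $R=1$, and choose $t$ with $|t(x)|=1$ and
$d\tilde t\neq0$. Then $\tilde t-\tilde t(b)$ is a uniformizer at every
$b\in\Cc(\widetilde\Omega)$ outside a finite subset of $\Cc(\widetilde K)$. Let $U$
be a small star-shaped neighborhood. By (C2) and (C3), $t$ identifies every generic
disk over $x$, and almost every $U_b$, with an open disk of radius $1$. This gives
(i). It remains to shrink each of the finitely many other $U_b$.

Let $z\in\Os_{X,x}$ lift a uniformizer at such a $b$. As $d\tilde z\neq0$, the
function $z$ also identifies almost every component with an open disk of radius
$1$. So $|dt/dz|=1$ on almost every component, and hence at $x$. Put
$\theta=\sigma^{1/5}$, and replace $U_b$ by an annulus $\{\alpha<|z|<1\}$ with
$\alpha\geq\theta$ on which $|t|\leq\theta^{-1}$ and $|dt/dz|\geq\theta$. For a
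geometric point $a$ of this annulus, expand $t=\sum c_n(z-z(a))^n$ on the disk
$|z-z(a)|<\theta$. Then $|c_1|\geq\theta$ and $|c_n|\leq\theta^{-n-1}$, whence
\[
|c_n|\theta^{4(n-1)}\leq\theta^{3n-5}\leq|c_1|\qquad(n\geq2).
\]
Therefore $t$ identifies the disk $|z-z(a)|<\theta^4$ with an open disk of radius
$|c_1|\theta^4\geq\sigma$. This provides $B(a,\sigma)$.

Finally, $U_\Omega$ can meet $S_\Omega$ only at $x_\Omega$, and only if $x\in S$.
In that case $t(x_\Omega)$ is the boundary point of $D^+(0,R)$, which lies in no
disk of radius $\sigma$. So $B(a,\sigma)$ avoids $S_\Omega$ and is contained in
$D(a,S)$.
\end{proof}

We fix $t$ and $R$, put $\partial=d/dt$, and call a neighborhood as in (ii) a
\emph{$\sigma$-neighborhood}. For $\tau\leq\sigma$, we denote by $B(a,\tau)$ the
subdisk $|t-t(a)|<\tau$ of $B(a,\sigma)$. If $g$ is a bounded analytic function on
a $\sigma$-neighborhood, Cauchy's inequalities on the disks $B(a,\sigma)$ give, for
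the sup-norm,
\begin{equation}\label{eq:Cauchy}
\|\partial^ng/n!\|\leq\sigma^{-n}\|g\| .
\end{equation}

\subsection{Statement of the local decomposition}

\begin{theorem}\label{thm:local}
Let $0<\rho_0<\sigma<R$. There are a $\sigma$-neighborhood $U$ of $x$, a radius
$\tau\in\,]\rho_0,\sigma[$, and a direct summand $\Gs$ of the differential equation
$\Fs_{|U}$ such that, for every geometric point $a$ of $U$,
\[
\HH(a,\Gs)=\HH(B(a,\tau),\Fs).
\]
\end{theorem}

The proof occupies the rest of this section. We work on the dual $\Fs^*$. In a
basis near $x$, the derivation $\partial$ acts on it by an operator
$\nabla=\partial-G$, where $G$ is a matrix over $\Os_{X,x}$.

Let $k$ be the subfield of $\Os_{X,x}$ generated over $\mathbb{Q}$ by the entries
of $G$ and all their derivatives. It is a \emph{countable} differential field,
valued by $g\mapsto|g(x)|$. We regard $Y_G$ and $Y_{-G^{\mathsf T}}$ as series over
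its completion. By avoiding countably many values, we choose
$\rho\in\,]\rho_0,\sigma[$ such that
\begin{equation}\label{eq:choice}
\rho\notin J(Y_G)\cup J(Y_{-G^{\mathsf T}}),\qquad
s:=\varpi/\rho\ \text{ has no positive integer power in }|k^\times| .
\end{equation}

\subsection{Existence of the resolvent}

Let $\lambda$ be an indeterminate with $\partial\lambda=0$. Give
$k[\lambda^{\pm1}]$ the absolute value $|\sum g_j\lambda^j|=\max_j|g_j(x)|s^j$, and
let $L$ be its completion. By \eqref{eq:choice}, every non-zero element of $L$ has
a single dominant monomial. Hence $L$ is a field.

\begin{lemma}\label{lem:nosol}
One has $E_L(Y_{G+\lambda},\sigma)=0$.
\end{lemma}

\begin{proof}
Suppose that $v\neq0$ lies in this space, and put $y=Y_Gv$. By \eqref{eq:twist},
the vector $w=\exp(\lambda h)y$ converges for $|h|<\sigma$. The series
$\exp(\pm\lambda h)$ have radius $\rho$, so $y=\exp(-\lambda h)w$ converges for
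$|h|<\rho$. Since $\rho\notin J(Y_G)$, it converges on some $D^+(0,\rho')$ with
$\rho<\rho'<\sigma$.

Choose $j$ with $y_j\neq0$. Then $u=\exp(\lambda h)=w_j/y_j$ is meromorphic on
$D^+(0,\rho')$ and satisfies $du/dh=\lambda u$. In characteristic $0$,
differentiation raises the order of a pole, so $u$ has no poles. Thus
$\exp(\lambda h)$ converges on $D^+(0,\rho')$, a contradiction.
\end{proof}

For a $\sigma$-neighborhood $U$, let $A$ be the Banach algebra of bounded analytic
functions on $U$, and $\Ec$ the Banach algebra of bounded $K$-linear endomorphisms
of $A^r$. Put
\[
\Ec_s:=\Bigl\{\sum_{j\in\mathbb{Z}}T_j\lambda^j:\ T_j\in\Ec,\
\|T_j\|s^j\to0\text{ as }|j|\to\infty\Bigr\}.
\]
This is a Banach algebra for the norm $\max_j\|T_j\|s^j$, with $\lambda$ central.

\begin{proposition}\label{prop:resolvent}
If the $\sigma$-neighborhood $U$ is small enough, then $\lambda-\nabla$ is
invertible in $\Ec_s$.
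\end{proposition}

\begin{proof}
Put $B_n=(G+\lambda)_n/n!$, a matrix over $k[\lambda^{\pm1}]$. By Lemmas
\ref{lem:nosol} and \ref{lem:duality}(ii), there is a finite sum $1=\sum C_nB_n$
with matrices $C_n$ over $L$ such that $|C_n|<\sigma^n$. We may take the $C_n$ over
$k[\lambda^{\pm1}]$. Indeed, approximate those with $n\geq1$ closely enough, and
redefine $C_0=1-\sum_{n\geq1}C_nB_n$.

Let $\Dc$ be the ring of differential operators in $\partial$ whose coefficients
are $r\times r$ matrices over $k[\lambda^{\pm1}]$. Each $\partial^n/n!-B_n$ is a
left multiple of $\nabla-\lambda$ (cf.\ Notation \ref{not:Taylor}). Hence there is
$Q\in\Dc$ with
\begin{equation}\label{eq:left}
Q\,(\lambda-\nabla)=1-\sum_nC_n\frac{\partial^n}{n!},\qquad|C_n|<\sigma^n .
\end{equation}
By \eqref{eq:choice}, the same argument applies with $(-G^{\mathsf T},-\lambda)$ in
place of $(G,\lambda)$. Apply to the resulting identity the anti-automorphism of
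$\Dc$ that transposes matrices and sends $\partial$ to $-\partial$. It sends
$\partial+G^{\mathsf T}+\lambda$ to $\lambda-\nabla$, so we obtain $Q'\in\Dc$ and a
finite sum
\begin{equation}\label{eq:right}
(\lambda-\nabla)\,Q'=1-\sum_n\frac{\partial^n}{n!}\circ C'_n,
\qquad|C'_n|<\sigma^n .
\end{equation}

Only finitely many germs at $x$ occur in \eqref{eq:left} and \eqref{eq:right}. For
$U$ small enough, they belong to $A$, both identities hold on $U$, and the strict
inequalities hold for the sup-norm on $U$. By \eqref{eq:Cauchy}, the two sums then
have norm less than $1$ in $\Ec_s$. So both right-hand sides are invertible, and
$\lambda-\nabla$ has a left and a right inverse.
\end{proof}

\subsection{The residue of the resolvent}

Fix such a $U$, write $(\lambda-\nabla)^{-1}=\sum_jT_j\lambda^j$, and put
$e:=T_{-1}$.

\begin{proposition}\label{prop:projector}
The operator $e$ is an $A$-linear projector commuting with $\nabla$. Moreover:
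\begin{enumerate}
\item $\|\nabla^ne\|=O(s_1^n)$ for some $s_1\in\,]0,s[$;
\item for $n\geq1$ one has $1-e=\nabla^nW_n$, with $W_n\in\Ec$ and
$\|W_n\|=o(s^{-n})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing coefficients of $\lambda^j$ gives
$T_{j-1}-\nabla T_j=T_{j-1}-T_j\nabla=\delta_{j,0}$. So every $T_j$ commutes with
$\nabla$. With $W_n:=-T_{n-1}$, we get
\[
\nabla^ne=T_{-n-1},\qquad 1-e=\nabla^nW_n=W_n\nabla^n .
\]
The definition of $\Ec_s$ now gives (ii), and also $\|\nabla^ne\|=o(s^n)$.

Let $g\in A$, viewed as a multiplication operator. Since $\varpi/\sigma<s$, the
bound \eqref{eq:Cauchy} gives $\|\partial^j(g)\|=O(s^j)$. The Leibniz formulas
\[
\nabla^ng=\sum_j\tbinom nj\,\partial^j(g)\,\nabla^{n-j},\qquad
g\nabla^n=\sum_j(-1)^j\tbinom nj\,\nabla^{n-j}\,\partial^j(g)
\]
then show that $\nabla^nge$ and $eg\nabla^n$ have norm $O(s^n)$. Letting
$n\to\infty$ in
\[
(1-e)ge=W_n\cdot\nabla^nge,\qquad eg(1-e)=eg\nabla^n\cdot W_n,
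\]
we find that both operators vanish. Hence $ge=ege=eg$. So $e$ is $A$-linear, and
the case $g=1$ gives $e^2=e$.

Finally, $\nabla^ne=(\nabla e)^n$ for $n\geq1$, and $\|(\nabla e)^N\|<s^N$ for some
$N\geq1$. Submultiplicativity gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:projector}, $e$ is a matrix over $A$ and defines a
horizontal projector of $\Fs^*_{|U}$. Let $\Gs\subseteq\Fs_{|U}$ be the annihilator
of the image of $1-e$. It is a direct summand of the differential equation
$\Fs_{|U}$. Choose $\tau$ with $\rho<\tau<\min(\sigma,\varpi/s_1)$.

Let $a$ be a geometric point of $U$, and $f\in\HH(a,\Fs)$. For $v\in A^r$, viewed
as a section of $\Fs^*$, one has
$\partial\langle v,f\rangle=\langle\nabla v,f\rangle$.

Suppose that $f$ is a solution of $\Gs$. Taylor's formula reads
\[
\langle v,f\rangle=\langle ev,f\rangle
=\sum_{n\geq0}\langle\nabla^nev,f\rangle(a)\,\frac{(t-t(a))^n}{n!}.
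\]
By Proposition \ref{prop:projector}(i), this series has radius at least
$\varpi/s_1>\tau$. Letting $v$ run through the basis, we see that $f$ converges on
$B(a,\tau)$.

Conversely, suppose that $f$ converges on $B(a,\tau)$. Choose
$\tau'\in\,]\rho,\tau[$ and a bound $M$ for the coordinates of $f$ on $B(a,\tau')$.
On that disk, Cauchy's inequalities give
\[
|\langle(1-e)v,f\rangle|=|\partial^n\langle W_nv,f\rangle|
\leq|n!|\,(\tau')^{-n}\,\|W_n\|\,\|v\|\,M .
\]
Since $\varpi/\tau'<s$, the right-hand side tends to $0$ by Proposition
\ref{prop:projector}(ii). So $f$ is a solution of $\Gs$.
\end{proof}

\section{Global decomposition theorem}\label{sec:global}

In Sections \ref{sec:augm} and \ref{sec:descent}, we fix an index $i\geq2$ that
separates the radii of $\Fs$, and put $m=r-i+1$. By Lemma \ref{lem:gap}, every
space $\omega_{S,i}(a,\Fs)$ has dimension $m$.

\subsection{Over-solvable radii and gluing}\label{sec:augm}

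\begin{definition}
A sub-object $\Gs$ of $\Fs_{|U}$ is \emph{adapted} if
$\HH(a,\Gs)=\omega_{S,i}(a,\Fs)$ for every geometric point $a$ of $U$. Here
$\omega_{S,i}$ is always computed on $X$.
\end{definition}

The fiber at $a$ of an adapted sub-object is the space $V_a$ of values at $a$ of
the elements of $\omega_{S,i}(a,\Fs)$. On a reduced space, a subbundle is
determined by its fibers. So there is at most one adapted sub-object on each $U$,
and \emph{local adapted sub-objects glue}.

\begin{proposition}\label{prop:algclosed}
If $K$ is algebraically closed, then $\Fs$ has an adapted sub-object.
\end{proposition}

\begin{proof}
Let $x\in X$. By gluing and Lemma \ref{lem:gap}, it suffices to find a neighborhood
$U$ of $x$ and a sub-object $\Gs\subseteq\Fs_{|U}$ of rank $m$ with the following
property: for each geometric point $a$ of $U$, one has $\HH(a,\Gs)=\HH(D,\Fs)$ for
some open disk $D$ with $a\in D\subseteq D(a,S)$. Choose a geometric point $a_0$
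over $x$, and write $D_j=D_{S,j}(a_0,\Fs)$.

\emph{Spectral case: $D_i\subseteq D(a_0)$.} Then $x$ is not of type $1$. In the
coordinate of Lemma \ref{lem:coord}, the disks $D_{i-1}$ and $D_i$ have radii
$R_{i-1}<R_i\leq R$. Apply Theorem \ref{thm:local} with
$\rho_0=R_{i-1}<\sigma<R_i$. Since $D_{i-1}\subsetneq B(a_0,\tau)\subseteq D_i$,
the resulting $\Gs$ has rank $m$ at $x$, by Lemma \ref{lem:gap}. It therefore has
rank $m$ near $x$, and we take $D=B(a,\tau)$.

\emph{Over-solvable case: $D(a_0)\subsetneq D_i$.} Then $x\notin\Gamma_S$. The
component of $X-\Gamma_S$ containing $x$ is an open disk over $K$, whose base
change is $D(a_0,S)$. Let $t$ be a coordinate on it. The radius of $D(a_0)$ is
$\inf_{c\in K}|t(a_0)-c|$, so the larger disk $D_i$ contains a point $c\in K$.
Choose $\rho$ slightly smaller than the radius of $D_i$, so that $U=D^-(c,\rho)$
satisfies
\[
D_{i-1}\subsetneq U_\Omega\subsetneq D_i .
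\]
Then $x\in U$. By Lemma \ref{lem:gap}, the solutions on $U_\Omega$ form a space of
dimension $m$. They extend to $D_i$, so they are bounded on $U_\Omega$.

The ring of $D^+(c,\rho)$ is principal, so $\Fs$ is free on this disk. Let $Y$ be
its Taylor solution at $c$, a series over $K$. We have just seen that
$\dim E_\Omega(Y,\rho)=m$. By Lemma \ref{lem:duality}(i), there are $m$ independent
solutions on $U$ defined over $K$. Being horizontal, they are independent in every
fiber, and they span a sub-object $\Gs$ of rank $m$. By the same lemma, applied to
all radii smaller than $\rho$, no new solutions on $U$ appear over any extension of
$\Omega$. So, for each geometric point of $U$, we may take for $D$ the
corresponding base change of $U$.
\end{proof}

\subsection{Descent}\label{sec:descent}

\begin{proposition}\label{prop:descent}
For arbitrary $K$, the equation $\Fs$ has an adapted sub-object.
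\end{proposition}

\begin{proof}
A geometric point of $X_{\Kb}$ is a geometric point $a\in X(\Omega)$ together with
an isometric $K$-embedding $\Kb\to\Omega$. The disks $D_{S,j}(a,\Fs)$ and the space
$V_a$ do not depend on the embedding. Hence Proposition \ref{prop:algclosed} gives
an adapted sub-object $\overline\Gs$ on $X_{\Kb}$, and it is stable under the
absolute Galois group of $K$.

Let $x\in X$ and let $a$ lie over $x$. Trivialize $\Fs$ near $x$, ordering the
basis so that $V_a$ projects isomorphically onto the first $m$ coordinates. The
locus where $\overline\Gs$ projects isomorphically onto these coordinates is open
and Galois stable. As $X$ is the topological quotient of $X_{\Kb}$ by the Galois
group (cf.\ \cite[Section 1.3]{Ber90}), this locus contains the preimage of an
affinoid neighborhood $U$ of $x$. Over $U_{\Kb}$, the bundle $\overline\Gs$ is the
graph of a unique matrix $P$ with entries in $\Os(U)\widehat\otimes_K\Kb$. By
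uniqueness, $P$ is Galois invariant.

The Banach space $\Os(U)$ has a dense subspace of countable dimension. The
ultrametric Gram--Schmidt process, which works over any complete field, gives a
topological basis $(u_n)$ such that $\|\sum c_nu_n\|$ is equivalent to
$\max_n|c_n|\|u_n\|$. Each entry of $P$ is thus uniquely a sum $\sum c_nu_n$ with
$c_n\in\Kb$, and the $c_n$ are Galois invariant. By the Ax--Sen--Tate theorem
\cite{Ax70}, the invariants of $\Kb$ are $K$. So $P$ has entries in $\Os(U)$.

The graph of $P$ is a subbundle of $\Fs_{|U}$. It is stable under the connection
and adapted, because this is so after base change. These local sub-objects glue.
\end{proof}

\subsection{The global decomposition}

\begin{theorem}[cf.\ {\cite[Section 5.1]{PP13}}]\label{thm:main}
Let $i$ be an index separating the radii of $\Fs$. There is a unique sub-object
$\Fs_{\geq i}\subseteq\Fs$ of rank $r-i+1$ such that, at every geometric point $a$,
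\begin{equation}\label{eq:omega}
\omega_{S,j}(a,\Fs_{\geq i})=\omega_{S,j+i-1}(a,\Fs)\qquad(1\leq j\leq r-i+1).
\end{equation}
With $\Fs_{<i}:=\Fs/\Fs_{\geq i}$, one has for every $x\in X$
\begin{equation}\label{eq:radii}
\Rc_{S,j}(x,\Fs)=
\begin{cases}
\Rc_{S,j}(x,\Fs_{<i})&\text{if }1\leq j<i,\\
\Rc_{S,j-i+1}(x,\Fs_{\geq i})&\text{if }i\leq j\leq r.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The case $i=1$ is trivial, so let $i\geq2$ and $m=r-i+1$. Condition
\eqref{eq:omega} for $j=1$, even at a single $a$ over each $x$, determines the
fibers of $\Fs_{\geq i}$. This proves uniqueness. For existence, let $\Fs_{\geq i}$
be the adapted sub-object of Proposition \ref{prop:descent}. Fix $a$, write
$D_i=D_{S,i}(a,\Fs)$, and let $D$ be an open disk with $a\in D\subseteq D(a,S)$.

If $D\subseteq D_i$, then $\Fs_{\geq i}$ has a basis of solutions on $D$. Analytic
functions on an open disk have primitives, so the connection of $\Fs_{\geq i}$ is
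surjective on sections over $D$. Taking sections over an open disk is exact on
coherent sheaves \cite{Kie67}. The snake lemma therefore gives an exact sequence
\[
0\to\HH(D,\Fs_{\geq i})\to\HH(D,\Fs)\to\HH(D,\Fs_{<i})\to0 .
\]
In particular $\HH(D_i,\Fs_{<i})=0$.

If $D\supseteq D_i$, it follows that $\HH(D,\Fs_{<i})=0$, and hence
$\HH(D,\Fs_{\geq i})=\HH(D,\Fs)$.

In both cases,
\[
n(D,\Fs_{\geq i})=\min\bigl(n(D,\Fs),\,m\bigr),\qquad
n(D,\Fs_{<i})=\max\bigl(n(D,\Fs)-m,\,0\bigr).
\]
By \eqref{eq:Dj}, the disk $D_{S,j}(a,\Fs)$ equals $D_{S,j}(a,\Fs_{<i})$ for $j<i$,
and $D_{S,j-i+1}(a,\Fs_{\geq i})$ for $j\geq i$. This gives \eqref{eq:radii}. The
latter disks contain $D_i$, so $\Fs$ and $\Fs_{\geq i}$ have the same solutions on
them. This gives \eqref{eq:omega}.
\end{proof}

\begin{proposition}\label{prop:indep}
If $i$ separates the radii for two weak triangulations $S$ and $S'$, then the
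corresponding sub-objects $\Fs_{S,\geq i}$ and $\Fs_{S',\geq i}$ are equal.
\end{proposition}

\begin{proof}
We may assume that $i\geq2$ and that $S$ contains a point $x$. For $a$ over $x$,
one has $D(a,S)=D(a)\subseteq D(a,S')$. Thus $D_{S,i}(a,\Fs)$ is a subdisk of
$D(a,S')$ on which the solutions have dimension $r-i+1$. By Lemma \ref{lem:gap},
$\omega_{S,i}(a,\Fs)=\omega_{S',i}(a,\Fs)$. So the map
$\Fs_{S,\geq i}\to\Fs/\Fs_{S',\geq i}$ vanishes at $x$, a point of type $2$ or $3$.
On a connected quasi-smooth curve, a non-zero section of a vector bundle vanishes
only at rigid points. Hence the map is zero. The two subbundles have the same rank,
so they coincide.
\end{proof}

\subsection{Notes}\label{sec:notes}

Lemma \ref{lem:duality} is the linear algebra underlying Robba's study of bounded
solutions \cite{Rob75} (cf.\ also \cite[Section 3.4]{PP13}). Approximate inverses
with coefficients in $\Os_{X,x}$ appear in \cite{DR77} and
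\cite[Sections 3.6 and 4.3]{PP13}. There they invert the linearization of a
factorization problem that has already been solved over $\Hs(x)$. Here they are
applied to $\lambda-\nabla$, before any decomposition is known.

The coordinates of Lemma \ref{lem:coord} are of the kind used in \cite{PP15}, and
part (ii) is an analogue of Berthelot's strong fibration theorem in rigid
cohomology. The over-solvable case of Proposition \ref{prop:algclosed}, the
computation of Galois invariants in a topological basis, and the exact sequence in
the proof of Theorem \ref{thm:main} follow \cite{PP13}.

The spectral theory of operators on ultrametric Banach spaces is developed in
\cite[Chapter 7]{Ber90}. The link between the spectral norm of $\nabla$ and the
first radius is classical (cf.\ \cite{CD94}). The closest work in spirit is that of
Azzouz \cite{Azz21,Azz23}. She determines the whole spectrum by means of Frobenius
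push-forwards, relates it to the radii of the twists of $\nabla$ by constants, and
decomposes accordingly. We only need the spectrum to avoid one circle, and
Proposition \ref{prop:resolvent} proves this directly.

Proposition \ref{prop:projector} has an archimedean counterpart. Exponential
dichotomies are obtained from Riesz projectors that turn out to be multiplication
operators (cf.\ \cite{Mat68,LR95,CL99}). We are not aware of an earlier proof of
the Dwork--Robba theorem, or of Theorem \ref{thm:intro}, along these lines.

Finally, a horizontal projector cannot be expected for over-solvable radii, since
$\Fs_{\geq i}$ need not be a direct summand (cf.\ \cite[Section 6]{PP13}). The
splitting criteria of \cite[Section 5.2]{PP13} are separate results, which we do
not treat.

\begin{thebibliography}{BPR13}

\bibitem[Ax70]{Ax70} J.~Ax, \emph{Zeros of polynomials over local fields -- the
Galois action}, J. Algebra \textbf{15} (1970), 417--428.

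\bibitem[Azz21]{Azz21} T.~A. Azzouz, \emph{Spectrum of $p$-adic linear differential
equations I: The shape of the spectrum}, arXiv:2111.03548.

\bibitem[Azz23]{Azz23} T.~A. Azzouz, \emph{Spectrum of $p$-adic linear differential
equations II: Variation of the spectrum}, arXiv:2303.06014.

\bibitem[Bal10]{Bal10} F.~Baldassarri, \emph{Continuity of the radius of
convergence of differential equations on $p$-adic analytic curves}, Invent. Math.
\textbf{182} (2010), 513--584.

\bibitem[Ber90]{Ber90} V.~G. Berkovich, \emph{Spectral theory and analytic geometry
over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BPR13]{BPR13} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure
of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem[CD94]{CD94} G.~Christol and B.~Dwork, \emph{Modules diff\'erentiels sur
des couronnes}, Ann. Inst. Fourier \textbf{44} (1994), 663--701.

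\bibitem[CL99]{CL99} C.~Chicone and Y.~Latushkin, \emph{Evolution semigroups in
dynamical systems and differential equations}, Math. Surveys Monogr. 70, Amer.
Math. Soc., 1999.

\bibitem[DR77]{DR77} B.~Dwork and P.~Robba, \emph{On ordinary linear $p$-adic
differential equations}, Trans. Amer. Math. Soc. \textbf{231} (1977), 1--46.

\bibitem[Duc]{Duc} A.~Ducros, \emph{La structure des courbes analytiques},
arXiv:2405.10619.

\bibitem[Ked15]{Ked15} K.~S. Kedlaya, \emph{Local and global structure of
connections on nonarchimedean curves}, Compos. Math. \textbf{151} (2015),
1096--1156; corrigendum, with A.~Shiho, \textbf{153} (2017), 2658--2665.

\bibitem[Ked22]{Ked22} K.~S. Kedlaya, \emph{$p$-adic differential equations}, 2nd
ed., Cambridge Stud. Adv. Math. 199, Cambridge Univ. Press, 2022.

\bibitem[Kie67]{Kie67} R.~Kiehl, \emph{Theorem A und Theorem B in der
nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 256--273.

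\bibitem[LR95]{LR95} Y.~Latushkin and T.~Randolph, \emph{Dichotomy of differential
equations on Banach spaces and an algebra of weighted translation operators},
Integral Equations Operator Theory \textbf{23} (1995), 472--500.

\bibitem[Mat68]{Mat68} J.~N. Mather, \emph{Characterization of Anosov
diffeomorphisms}, Indag. Math. \textbf{30} (1968), 479--483.

\bibitem[PP13]{PP13} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon
of a $p$-adic differential equation III: global decompositions}, arXiv:1308.0859.
Section numbers refer to the revised version with this title.

\bibitem[PP15]{PP15} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon
of a $p$-adic differential equation II: Continuity and finiteness on Berkovich
curves}, Acta Math. \textbf{214} (2015), 357--393.

\bibitem[Pul15]{Pul15} A.~Pulita, \emph{The convergence Newton polygon of a
$p$-adic differential equation I: Affinoid domains of the Berkovich affine line},
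Acta Math. \textbf{214} (2015), 307--355.

\bibitem[Rob75]{Rob75} P.~Robba, \emph{On the index of $p$-adic differential
operators I}, Ann. of Math. (2) \textbf{101} (1975), 280--316.

\end{thebibliography}

\end{document}
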